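\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\NL}{\ensuremath{\mathrm{NL}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Recognizing Splicing Languages:\\ Short Rules and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kari and Kopecki proved that a splicing language whose syntactic monoid has $m$ elements is generated by axioms and rules of length $O(m^2)$. This gave a procedure for deciding whether a regular language is a splicing language, with running time doubly exponential in $m$ and triply exponential in the size of a nondeterministic automaton. We lower the length bound to $O(m\log m)$ for classical splicing and to $2m$ for Pixton's variant; the latter is optimal up to a factor of two. We also determine the complexity of the decision problem. For both variants it is \NL-complete if the language is given by a finite monoid, and \PSPACE-complete if it is given by a deterministic or nondeterministic finite automaton.
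\end{abstract}

\section{Introduction}

Splicing was introduced by Head \cite{Head87} as a model of the way in which restriction enzymes cut DNA molecules and a ligase joins the pieces. In the form given to it by P\u{a}un \cite{Paun96}, which we call \emph{classical}, a rule is a quadruple of words $(u,s;t,v)$. From two words $xusy'$ and $x'tvy$ it produces the word $xuvy$. Pixton \cite{Pixton96} considered more general rules $(s,t;v)$, which produce $xvy$ from $xsy'$ and $x'ty$. A \emph{splicing system} has finitely many axioms and finitely many rules, and its language consists of all words that can be derived from the axioms.

\begin{example}
The rule $(\e,b;\e,aab)$, where $\e$ is the empty word, produces $a^{i+2}b$ from $a^ib$ and $aab$. With the axioms $b$ and $aab$ it generates $(aa)^*b$.
\end{example}

All splicing languages are regular \cite{CulikH91,Pixton96}. The converse fails for $(aa)^*$ \cite{Gatterdam89}, although every regular language becomes a splicing language once a new letter is attached to one end of its words \cite{Head98}. Pixton's rules generate strictly more languages than classical rules \cite{BFMZ01}. Every classical splicing language has a constant in the sense of Sch\"utzenberger \cite{BJ15}. The languages of the so-called reflexive systems have been characterized by means of constants \cite{BFZ05}, and one can decide whether a regular language is among them \cite{HPG02,GP07}. We refer to \cite{Survey} for a survey and to \cite{KariNg} for later work on the state complexity of restricted systems.

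For unrestricted systems, decidability was established by Kari and Kopecki \cite{KK}. They showed that a splicing language is generated by its words of bounded length together with the rules of bounded length under which it is closed. Their bounds are quadratic in the size $m$ of the syntactic monoid. Their algorithm builds an automaton for this system and compares it with the input, and they ask for a more efficient one. We know of no later improvement of either the bounds or the algorithm.

In this paper we improve both. The table compares the results of \cite{KK} with Theorems~\ref{thm:pixton}, \ref{thm:classical}, and~\ref{thm:complexity}, where $\ell=\lfloor m(1+\ln m)\rfloor$.
\begin{center}
\begin{tabular}{llll}
\hline
 & & \cite{KK} & this paper\\
\hline
Pixton & axioms & $<m^2+6m$ & $<m$\\
 & $s,t$ & $<2m$ & $<m$\\
 & $v$ & $<m^2+10m$ & $\le 2m$\\
\hline
classical & axioms & $<m^2+6m$ & $<3\ell+2m$\\
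 & $s,t$ & $<2m$ & $<m$\\
 & $u,v$ & $<m^2+10m$ & $<3\ell+m$\\
\hline
decision & monoid & time $2^{2^{O(m^2)}}$ & \NL-complete\\
 & DFA or NFA & triply exponential time & \PSPACE-complete\\
\hline
\end{tabular}
\end{center}
As $3(1+\ln m)\le m+4$, the new length bounds are smaller for every $m$. For Pixton's variant the bound on the axioms is exact and the other bounds are optimal up to constant factors. For classical splicing a factor $O(\log m)$ separates our bound from the linear lower bound.

Several of our tools come from earlier work. Extending a rule and replacing its components by congruent words are techniques of \cite{GP07,KK}. So is the plan of pumping a word in many places at once and examining how the pumped word was derived. Three ingredients are added here. We pump once in each of a sequence of disjoint blocks, which avoids overlaps between pumped factors. We replace the quadratic two-sided pumping lemma of \cite{KK} by one of optimal order. Finally, for each variant we characterize the splicing languages by a condition on a single splicing step. A violation of this condition can be found in one pass over a word while storing a constant number of monoid elements, so no splicing system has to be constructed.

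Section~\ref{sec:prelim} fixes the notation and contains the pumping lemmas. Section~\ref{sec:pixton} treats Pixton's variant, which is the easier one, and Section~\ref{sec:classical} treats classical splicing. The complexity results are derived in Section~\ref{sec:complexity}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Sig$ be a finite alphabet. We write $\Sig^{<n}$ and $\Sig^{\le n}$ for the sets of words of length less than $n$ and at most $n$. The \emph{positions} of a word $w$ are the numbers $0,\ldots,\abs w$. Position $i$ lies behind the $i$-th letter, and $w[i;j]$ is the factor between positions $i$ and $j$.

Throughout, $L\subseteq\Sig^*$ is a regular language and $\phi\colon\Sig^*\to M$ is a morphism into a finite monoid which \emph{recognizes} $L$, that is, $L=\phi^{-1}(F)$ for some $F\subseteq M$. We put $m=\abs M$. The strongest length bounds are obtained when $M$ is the syntactic monoid of $L$, but Section~\ref{sec:complexity} needs other monoids as well. Words $x,y$ are \emph{congruent}, written $x\sim y$, if $\phi(x)=\phi(y)$. Replacing a factor by a congruent word does not affect membership in $L$. A word is \emph{short} if its length is less than $m$.

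\begin{lemma}\label{lem:one}
Every word of length at least $m$ has a factorization $\alpha\beta\gamma$ with $\beta\ne\e$ and $\alpha\sim\alpha\beta$. Every word is congruent to a short word.
\end{lemma}

\begin{proof}
Among $m+1$ prefixes two are congruent. Since $\alpha\gamma\sim\alpha\beta\gamma$, a shortest word in a congruence class is short.
\end{proof}

\subsection{Two-Sided Pumping}

The next lemma is proved in \cite[Lemma~2.1]{KK} for words of length at least $m^2$.

\begin{lemma}\label{lem:two}
Every word $w$ with $\abs w\ge\lfloor m(1+\ln m)\rfloor$ has a factorization $\alpha\beta\gamma$ with $\beta\ne\e$, $\alpha\sim\alpha\beta$, and $\gamma\sim\beta\gamma$.
\end{lemma}

\begin{proof}
Let $n=\abs w$, $X_i=\phi(w[0;i])$, and $Y_i=\phi(w[i;n])$. Two positions with the same pair $(X_i,Y_i)$ give the factorization, so assume that all $n+1$ pairs are distinct.

Let $Z_1,\ldots,Z_d$ be the distinct values among the $X_i$, let $E_r=\{i\mid X_i=Z_r\}$, and let $j_r=\max E_r$. Choose the numbering such that $j_1>j_2>\cdots>j_d$. Fix $r$. For $i\in E_r$ and $1\le h\le r$ we have $i\le j_h$, so the element $W=\phi(w[i;j_h])$ is defined. It satisfies
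\[
 Z_rW=Z_h \qquad\text{and}\qquad WY_{j_h}=Y_i .
\]
By the first equation $W$ determines $h$. By the second it then determines $Y_i$, and hence $i$, because $X_i=Z_r$. Thus $(i,h)\mapsto W$ is injective and $r\abs{E_r}\le m$. Summing over $r$ gives
\[
 n+1\le\sum_{r=1}^d\frac mr\le m(1+\ln m),
\]
contrary to the assumption on $n$.
\end{proof}

\begin{example}\label{ex:log}
The order $m\log m$ in Lemma~\ref{lem:two} cannot be lowered. Let $M$ consist of all vectors over $\mathbb Z/2\mathbb Z$ of lengths $0,\ldots,d$, so that $m=2^{d+1}-1$. For $x$ of length $d-r$ and $y$ of length $d-r'$, let $xy$ be the vector of length $\max\{0,d-r-r'\}$ with entries $x_i+y_{i+r}$. This product is associative, and the zero vector of length $d$ is its identity.

Map letters $a_1,\ldots,a_d$ to the unit vectors of length $d$, and a letter $c$ to the zero vector of length $d-1$. A Gray code gives a word $g$ over the $a_i$ whose prefixes take each of the $2^d$ possible values once. In $w=(gc)^dg$ consider the position behind $(gc)^rg'$, where $g'$ is a prefix of $g$ with value $x$. The image of the prefix of $w$ determines $r$ and $x_{r+1},\ldots,x_d$. Given $r$, the image of the suffix determines $x_1,\ldots,x_r$. So the pairs $(X_i,Y_i)$ are distinct at all $(d+1)2^d>\frac m2\log_2m$ positions.
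\end{example}

We use Lemma~\ref{lem:two} to make a word long without creating new ways of splitting it.

\begin{lemma}\label{lem:inflate}
Let $\abs b\ge\lfloor m(1+\ln m)\rfloor$ and $N\ge1$. There is a word $\ti b\sim b$ of length at least $N$ such that for every factorization $\ti b=\ti f\ti g$ there is a factorization $b=fg$ with $f\sim\ti f$ and $g\sim\ti g$. If $\ti f\ne\e$, there is such a factorization with $f\neq\e$. If $\ti g\ne\e$, there is one with $g\ne\e$.
\end{lemma}

\begin{proof}
Let $b=\alpha\beta\gamma$ as in Lemma~\ref{lem:two} and put $\ti b=\alpha\beta^N\gamma$. If $\alpha=\ti f\alpha'$ for some $\alpha'$, take $f=\ti f$ and $g=\alpha'\beta\gamma$. The case where $\ti g$ is a suffix of $\gamma$ is symmetric. Otherwise the split lies strictly inside $\beta^N$, so $\ti f=\alpha\beta^i\beta_1$ and $\ti g=\beta_2\beta^{i'}\gamma$ with $\beta=\beta_1\beta_2$. Here we can arrange that $\beta_1\ne\e$, or alternatively that $\beta_2\ne\e$. Take $f=\alpha\beta_1$ and $g=\beta_2\gamma$.
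\end{proof}

\section{Pixton's Variant of Splicing}\label{sec:pixton}

A \emph{Pixton rule} is a triple $r=(s,t;v)$ of words, with \emph{left site} $s$, \emph{right site} $t$, and \emph{bridge} $v$. It produces $xvy$ from the \emph{left parent} $xsy'$ and the \emph{right parent} $x'ty$. For a set $R$ of rules and a language $K$, let $\sigma_R(K)$ be the set of words which a rule of $R$ produces from two parents in $K$. For finite sets $I$ and $R$ put
\[
 K_0=I,\qquad K_{i+1}=K_i\cup\sigma_R(K_i),\qquad L(I,R)=\bigcup_{i\ge0}K_i .
\]
Languages of this form are the \emph{Pixton splicing languages}. The \emph{depth} of $w\in L(I,R)$ is the least $i$ with $w\in K_i$.

A rule $r$ \emph{respects} $L$ if $\sigma_{\{r\}}(L)\subseteq L$. All rules of a system which generates $L$ respect $L$. Conversely, if $I\subseteq L$ and all rules in $R$ respect $L$, then $L(I,R)\subseteq L$.

\begin{theorem}\label{thm:pixton}
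If $L$ is a Pixton splicing language, then $L=L(I,R)$ for $I=L\cap\Sig^{<m}$ and
\[
 R=\{r\in\Sig^{<m}\times\Sig^{<m}\times\Sig^{\le2m}\mid r\text{ respects }L\}.
\]
\end{theorem}

We collect the operations on rules in Section~\ref{sec:rules} and prove the theorem in Section~\ref{sec:proofP}.

\subsection{Rule Modifications}\label{sec:rules}

Define
\[
 A(s)=\{x\mid xsy\in L\text{ for some }y\},\qquad
 B(t)=\{y\mid xty\in L\text{ for some }x\}.
\]
These sets depend only on $\phi(s)$ and $\phi(t)$, and
\begin{equation}\label{eq:respect}
 (s,t;v)\text{ respects }L\iff A(s)\,v\,B(t)\subseteq L .
\end{equation}
The first two parts of the following lemma are Lemmas~3.2 and~3.3 of \cite{KK}.

\begin{lemma}\label{lem:rules}
If $(s,t;v)$ respects $L$, then so do
\begin{enumerate}
\item $(xsy',x'ty;xvy)$ for all words $x,y,x',y'$;
\item $(s',t';v')$ whenever $s'\sim s$, $t'\sim t$, and $v'\sim v$;
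\item $(s',t';v)$ whenever $A(s')\subseteq A(s)$ and $B(t')\subseteq B(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts follow from \eqref{eq:respect}. For the first, note that $A(xsy')\,x\subseteq A(s)$ and $y\,B(x'ty)\subseteq B(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pixton}}\label{sec:proofP}

Consider the following condition on $L$.
\begin{enumerate}
\item[(P)] Whenever $k\ge1$, $\abs{b_1}=\cdots=\abs{b_k}=m$, $\abs{b_{k+1}}<m$, and $b_1\cdots b_{k+1}\in L$, there are an index $1\le i\le k$ and words $s,t$ such that
\[
 (s,t;b_ib_{i+1})\text{ respects }L,\qquad b_1\cdots b_{i-1}s\in L,\qquad t\,b_{i+2}\cdots b_{k+1}\in L .
\]
\end{enumerate}
Theorem~\ref{thm:pixton} is the implication from (a) to (d) in the next lemma. Statement~(b) parallels the one-step criterion used for reflexive systems in \cite{HPG02,GP07}.

\begin{lemma}\label{lem:P}
The following are equivalent.
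\begin{enumerate}
\item[(a)] $L$ is a Pixton splicing language.
\item[(b)] There is a finite set $S$ of rules respecting $L$ such that $L\setminus\sigma_S(L)$ is finite.
\item[(c)] $L$ satisfies {\upshape(P)}.
\item[(d)] $L=L(I,R)$ for the sets $I$ and $R$ of Theorem~\ref{thm:pixton}.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (d) implies (a), and (a) implies (b).

Assume (b), and let $b_1,\ldots,b_{k+1}$ be as in (P). Let $N$ exceed the lengths of all bridges in $S$ and of all words in $L\setminus\sigma_S(L)$. For $j\le k$ factorize $b_j=\alpha\beta\gamma$ by Lemma~\ref{lem:one} and put $\ti b_j=\alpha\beta^N\gamma\sim b_j$. Put $\ti b_{k+1}=b_{k+1}$. The word $\ti b_1\cdots\ti b_{k+1}$ belongs to $L$ and has length at least $N$. Hence it equals $xvy$ for some rule $(s,t;v)\in S$ and parents $xsy',x'ty\in L$.

Let $i\le k$ be maximal with $\abs{\ti b_1\cdots\ti b_{i-1}}\le\abs x$. Then the bridge lies within $\ti b_i\ti b_{i+1}$. This is clear for $i=k$, and for $i<k$ the bridge starts before $\ti b_{i+1}$ does and is shorter than $\ti b_{i+1}$. So we can write
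\[
 x=\ti b_1\cdots\ti b_{i-1}x_0,\qquad y=y_0\ti b_{i+2}\cdots\ti b_{k+1},\qquad x_0vy_0=\ti b_i\ti b_{i+1}.
\]
Let $s'=x_0sy'$ and $t'=x'ty_0$. The rule $(s',t';b_ib_{i+1})$ respects $L$ by Lemma~\ref{lem:rules}. The words $b_1\cdots b_{i-1}s'$ and $t'b_{i+2}\cdots b_{k+1}$ are congruent to the two parents and thus belong to $L$. This proves (c).

Assume (c). We show by induction on $\abs w$ that every $w\in L$ belongs to $L(I,R)$. If $w$ is short, it is an axiom. Otherwise factorize $w=b_1\cdots b_{k+1}$ and choose $i,s,t$ as in (P). By Lemmas~\ref{lem:one} and~\ref{lem:rules} we may take $s$ and $t$ short, and then $(s,t;b_ib_{i+1})\in R$. Since $\abs s,\abs t<\abs{b_i}$, both $b_1\cdots b_{i-1}s$ and $tb_{i+2}\cdots b_{k+1}$ are shorter than $w$. They belong to $L(I,R)$ by induction, and the rule produces $w$ from them.
\end{proof}

\begin{example}\label{ex:lower}
None of the bounds in Theorem~\ref{thm:pixton} can be made sublinear. In this example $M$ is the syntactic monoid.

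For $L=a^na^*$ over $\{a\}$ we have $m=n+1$. The axioms $a^n,a^{n+1}$ and the classical rule $(a^n,\e;\e,a^n)$ generate $L$. Every system for $L$ needs an axiom and a rule. Since $A(s)=B(t)=a^*$ for all $s,t$, its bridges belong to $L$, as do its axioms. All of them have length at least $m-1$.

For $L=(aa)^*b^n\cup a(aa)^*b^{n-1}$ with $n\ge2$ we have $m\le3n+4$, as every factor of a word of $L$ is congruent to some $a^ib^j$ with $i\le2$ and $j\le n$. The axiom $b^n$ and the rules $(b^n,b^n;aab^n)$ and $(b^n,b^n;ab^{n-1})$ generate $L$. If $s$ is a factor of a word of $L$ and $\abs s<n$, then $\e,a\in A(s)$. But no word $z$ satisfies both $z\in L$ and $az\in L$. So every rule that respects $L$ and applies to words of $L$ has a left site of length at least $n$. The reversed language gives the same bound for right sites.
\end{example}

\section{The Case of Classical Splicing}\label{sec:classical}

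A \emph{classical rule} $(u,s;t,v)$ acts exactly like the Pixton rule $(us,tv;uv)$, and we identify the two. When it produces $xuvy$, the \emph{splicing position} is $\abs{xu}$. A \emph{classical splicing language} is a language $L(I,R)$ where all rules in $R$ are classical. In this section all rules are classical, and we fix an integer
\[
 \ell\ge\lfloor m(1+\ln m)\rfloor\ge m .
\]

\begin{theorem}\label{thm:classical}
If $L$ is a classical splicing language, then $L=L(I,R)$ for $I=L\cap\Sig^{<3\ell+2m}$ and
\[
 R=\{r\in\Sig^{<3\ell+m}\times\Sig^{<m}\times\Sig^{<m}\times\Sig^{<3\ell+m}\mid r\text{ respects }L\}.
\]
\end{theorem}

The first language of Example~\ref{ex:lower} shows that axioms of length $m-1$ and rules with $\abs{uv}\ge m-1$ can be necessary.

The proof of Lemma~\ref{lem:P} does not carry over. The words $u$ and $v$ remain in the parents, so a splicing near one end of a word may use a parent that is longer than the result. Indeed, the classical analogue of statement~(b) is not sufficient.

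\begin{example}
Let $L=a^*\cup a^*b\cup ca^*b$. The rules $(\e,cb;a,\e)$ and $(\e,b;\e,ab)$ respect $L$ and produce every word of $L$ other than $cb$ from parents in $L$. So $L$ is a Pixton splicing language by Lemma~\ref{lem:P}.

Suppose a rule $(u,s;t,v)$ respecting $L$ produces $a^j=xuvy$, $j\ge1$, from parents in $L$. If $xu\ne\e$, the left parent begins with $a$. Then $cx\in A(us)$ and $ca^j\in L$, which is false. So $a^j$ is a suffix of the right parent, which must itself be a power of $a$. Hence no classical system for $L$ could generate a power of $a$ longer than all its axioms, and there is no such system.
\end{example}

After restating the rule modifications in Section~\ref{sec:rulesC}, we deal with splicings near the ends of a word in Section~\ref{sec:series}. This leads to a necessary condition~(C). In Section~\ref{sec:proofC} we show that (C) implies $L=L(I,R)$.

\subsection{Rule Modifications}\label{sec:rulesC}

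For classical rules Lemma~\ref{lem:rules} reads as follows.

\begin{lemma}\label{lem:rulesC}
If $(u,s;t,v)$ respects $L$, then so do
\begin{enumerate}
\item $(xu,sy';x't,vy)$ for all words $x,y,x',y'$;
\item every rule whose components are congruent to $u,s,t,v$, respectively;
\item $(u,s';t',v)$ whenever $A(us')\subseteq A(us)$ and $B(t'v)\subseteq B(tv)$.\qed
\end{enumerate}
\end{lemma}

Since $A(xz)=\{x'\mid x'x\in A(z)\}$, and symmetrically for $B$, we also have
\begin{equation}\label{eq:mono}
 A(z')\subseteq A(z)\implies A(xz')\subseteq A(xz),\qquad
 B(z')\subseteq B(z)\implies B(z'y)\subseteq B(zy).
\end{equation}

\subsection{Series of Splicings}\label{sec:series}

The prefix $t$ of a right parent $tvy$ is discarded by the splicing. By Lemma~\ref{lem:rulesC}(3), it need not be generated literally: any $t'$ with $B(t'v)\subseteq B(tv)$ will do. The word which we finally want has no such prefix, but we may give it one if some rule removes it again. The following sets describe these two kinds of freedom.

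An \emph{end} is either a word or the symbol $\bot$, which stands for an end of the final word. For words $\lambda,\rho,b$ let
\begin{align*}
 P(\lambda,b)&=\{p\mid B(pb)\subseteq B(\lambda b)\},&
 P(\bot,b)&=\{\e\}\cup\{p\mid(\e,s;p,b)\text{ respects }L\text{ for some }s\in L\},\\
 Q(\rho,b)&=\{q\mid A(bq)\subseteq A(b\rho)\},&
 Q(\bot,b)&=\{\e\}\cup\{q\mid(b,q;t,\e)\text{ respects }L\text{ for some }t\in L\}.
\end{align*}
These sets do not change when $\lambda$, $\rho$, or $b$ is replaced by a congruent word. Each member of one of them is congruent to a short member of the same set.

The next lemma shows that undoing a splicing near the left end does not lead out of $P(\lambda,b)$. It takes the place of the merging of two successive splicings in \cite[Lemma~4.6]{KK}. Its mirror image holds for $Q(\rho,b)$.

\begin{lemma}\label{lem:closed}
Let $\lambda$ be an end and $p\in P(\lambda,b)$. Suppose that a rule $(u,s;t,v)$ with $\abs v\le\abs b$ respects $L$ and produces a word $pbz$ from parents $w_1,w_2\in L$, with splicing position at most $\abs p$. Then the right parent is $w_2=p'bz$ for some $p'\in P(\lambda,b)$.
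\end{lemma}

\begin{proof}
Write $w_1=xusy'$, $w_2=x'tvy$, and $p=xup_0$, so that $vy=p_0bz$. Then $w_2=p'bz$ for $p'=x'tp_0$. As $v$ is a prefix of $p_0b$, the rule
\[
 r=(xu,sy';x't,p_0b)
\]
respects $L$ by Lemma~\ref{lem:rulesC}(1). As a triple it is $(w_1,p'b;pb)$. Since $\e\in A(w_1)$, \eqref{eq:respect} gives $pb\,B(p'b)\subseteq L$, and hence $B(p'b)\subseteq B(pb)$.

If $\lambda$ is a word, this inclusion shows $p'\in P(\lambda,b)$. If $\lambda=\bot$ and $p\ne\e$, then $(\e,s_0;p,b)$ respects $L$ for some $s_0\in L$, and so does $(\e,s_0;p',b)$ by Lemma~\ref{lem:rulesC}(3). If $\lambda=\bot$ and $p=\e$, then $r=(\e,w_1;p',b)$ itself shows $p'\in P(\bot,b)$.
\end{proof}

Let $k\ge2$, and let $p,b_1,\ldots,b_k,q$ be words. Write $b_0=p$ and $b_{k+1}=q$. A \emph{cut} of the sequence $(p,b_1,\ldots,b_k,q)$ consists of an index $1\le j\le k$, a factorization $b_j=fg$, and words $s,t$ such that
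\begin{equation}\label{eq:cut}
 (b_{j-1}f,s;t,gb_{j+1})\text{ respects }L,\qquad
 b_0\cdots b_{j-1}fs\in L,\qquad
 tgb_{j+1}\cdots b_{k+1}\in L .
\end{equation}
We require in addition that $f\ne\e$ if $j=1$, and that $g\ne\e$ if $j=k$. The validity of \eqref{eq:cut} depends only on the congruence classes of the words involved. Our condition is the following.
\begin{enumerate}
\item[(C)] Let $\lambda,\rho$ be ends, let $k\ge2$, and let $b_1,\ldots,b_k$ be words of length at least $\ell$. If $pb_1\cdots b_kq\in L$ for some pair $(p,q)\in P(\lambda,b_1)\times Q(\rho,b_k)$, then $(p,b_1,\ldots,b_k,q)$ has a cut for some, possibly different, pair $(p,q)$ in this set.
\end{enumerate}

\begin{lemma}\label{lem:necessary}
Every classical splicing language satisfies {\upshape(C)}.
\end{lemma}

\begin{proof}
Let $L=L(J,S)$, and let $N$ exceed the lengths of all axioms in $J$ and of all components of rules in $S$. Let $\lambda,\rho,b_1,\ldots,b_k$ satisfy the hypothesis of (C). Choose $\ti b_1,\ldots,\ti b_k$ by Lemma~\ref{lem:inflate} and put $\ti w=\ti b_1\cdots\ti b_k$. The set
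\[
 P(\lambda,b_1)\times Q(\rho,b_k)=P(\lambda,\ti b_1)\times Q(\rho,\ti b_k)
\]
contains pairs $(p,q)$ with $p\ti wq\in L$. Among them choose one for which $p\ti wq$ has the least depth in $(J,S)$. Write $\ti b_0=p$ and $\ti b_{k+1}=q$.

The word $p\ti wq$ is too long to be an axiom. So it equals $xuvy$ for a rule $(u,s;t,v)\in S$ and parents $xusy'$ and $x'tvy$ of smaller depth. If $\abs{xu}\le\abs p$, then Lemma~\ref{lem:closed} shows that the right parent is $p'\ti wq$ with $p'\in P(\lambda,\ti b_1)$. This contradicts the choice of $(p,q)$. Symmetrically, $\abs{vy}\le\abs q$ is impossible.

The splicing position therefore lies strictly inside $\ti w$. Thus there are $1\le j\le k$ and a factorization $\ti b_j=\ti f\ti g$ with
\[
 xu=\ti b_0\cdots\ti b_{j-1}\ti f,\qquad vy=\ti g\,\ti b_{j+1}\cdots\ti b_{k+1},
\]
where $\ti f\ne\e$ if $j=1$, and $\ti g\ne\e$ if $j=k$. The word $u$ is a suffix of $\ti b_{j-1}\ti f$. For $j=1$ this holds because $\ti b_0\ti f=xu$, and for $j>1$ because $\abs u<N\le\abs{\ti b_{j-1}}$. Likewise $v$ is a prefix of $\ti g\ti b_{j+1}$. By Lemma~\ref{lem:rulesC}(1), the index $j$, the factorization $\ti f\ti g$, and the words $sy'$ and $x't$ form a cut of $(p,\ti b_1,\ldots,\ti b_k,q)$.

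Lemma~\ref{lem:inflate} gives $b_j=fg$ with $f\sim\ti f$ and $g\sim\ti g$. As $k\ge2$, at most one of the two nonemptiness requirements applies, and the lemma allows us to meet it. Replacing $\ti f$, $\ti g$, and each $\ti b_i$ by $f$, $g$, and $b_i$, we obtain a cut of $(p,b_1,\ldots,b_k,q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}\label{sec:proofC}

Let $I$ and $R$ be as in the theorem, and let $G=L(I,R)\subseteq L$. The induction in the next lemma ignores the lengths of the two ends, which is why it does not matter that a parent may be longer than the result.

\begin{lemma}\label{lem:induction}
Assume {\upshape(C)}. Let $\lambda,\rho$ be ends, let $\abs w\ge3\ell$, and let $b$ and $e$ be the prefix and the suffix of $w$ of length $\ell$. If $pwq\in L$ for some $(p,q)\in P(\lambda,b)\times Q(\rho,e)$, then $p'wq'\in G$ for some short words $p'\in P(\lambda,b)$ and $q'\in Q(\rho,e)$.
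\end{lemma}

\begin{proof}
We use induction on $\abs w$, for all ends simultaneously. Factorize $w=b_1\cdots b_k$ with $k\ge3$ such that $\ell\le\abs{b_2}<2\ell$ and all other factors have length $\ell$. Then $b_1=b$ and $b_k=e$. By (C), there is a pair $(p,q)\in P(\lambda,b)\times Q(\rho,e)$ for which $(p,b_1,\ldots,b_k,q)$ has a cut $j,f,g,s,t$. We may take $p,q,s,t$ short. Let
\[
 z_1=b_1\cdots b_{j-1}f,\qquad z_2=gb_{j+1}\cdots b_k .
\]
Then $w=z_1z_2$, both factors are nonempty, and $pz_1s\in L$ and $tz_2q\in L$.

Let $u=pz_1$ if $\abs{z_1}<3\ell$, and otherwise let $u$ be the suffix of $z_1$ of length $3\ell$. Symmetrically, let $v=z_2q$ if $\abs{z_2}<3\ell$, and otherwise let $v$ be the prefix of $z_2$ of length $3\ell$. Then $\abs u,\abs v<3\ell+m$. The words $b_{j-1}f$ and $gb_{j+1}$ in \eqref{eq:cut} are shorter than $3\ell$, so they are a suffix of $u$ and a prefix of $v$, respectively. Hence $(u,s;t,v)$ respects $L$.

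We claim that there are short words $p'$ and $s'$ such that
\[
 p'\in P(\lambda,b),\qquad p'z_1s'\in G,\qquad u\text{ is a suffix of }p'z_1,\qquad A(us')\subseteq A(us).
\]
If $\abs{z_1}<3\ell$, then $pz_1s\in I$, and we take $p'=p$ and $s'=s$. Otherwise $z_1$ begins with $b$. Let $e'$ be its suffix of length $\ell$. As $\abs{z_1}<\abs w$ and $(p,s)\in P(\lambda,b)\times Q(s,e')$, the induction hypothesis applies to $z_1$ with the ends $\lambda$ and $s$. It gives short words $p'\in P(\lambda,b)$ and $s'\in Q(s,e')$ with $p'z_1s'\in G$. In this case $u$ is a suffix of $z_1$ and ends with $e'$, so $A(e's')\subseteq A(e's)$ implies $A(us')\subseteq A(us)$ by \eqref{eq:mono}. This proves the claim.

Symmetrically, there are short words $t'$ and $q'$ such that
\[
 q'\in Q(\rho,e),\qquad t'z_2q'\in G,\qquad v\text{ is a prefix of }z_2q',\qquad B(t'v)\subseteq B(tv).
\]
By Lemma~\ref{lem:rulesC}(3) the rule $(u,s';t',v)$ respects $L$, so it belongs to $R$. It produces $p'wq'$ from $p'z_1s'$ and $t'z_2q'$.
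\end{proof}

Theorem~\ref{thm:classical} is the implication from (a) to (c) in the following characterization.

\begin{lemma}\label{lem:C}
The following are equivalent: {\upshape(a)} $L$ is a classical splicing language; {\upshape(b)} $L$ satisfies {\upshape(C)}; {\upshape(c)} $L=G$.
\end{lemma}

\begin{proof}
In view of Lemma~\ref{lem:necessary}, it remains to derive $L\subseteq G$ from (C). Let $w\in L$. If $\abs w<3\ell$, then $w\in I$. Otherwise apply Lemma~\ref{lem:induction} with $\lambda=\rho=\bot$ and the pair $(\e,\e)$. We obtain short words $p\in P(\bot,b)$ and $q\in Q(\bot,e)$ with $pwq\in G$.

If $p\ne\e$, then $(\e,s;p,b)$ respects $L$ for some $s\in L$, which we may take short. This rule belongs to $R$ and produces $wq$ from the axiom $s$ and $pwq$. So $wq\in G$ in either case. Similarly, if $q\ne\e$, a rule $(e,q;t,\e)\in R$ produces $w$ from $wq$ and an axiom $t$. Hence $w\in G$.
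\end{proof}

\section{Complexity}\label{sec:complexity}

We say that $L$ is \emph{given by a monoid} if the input consists of the multiplication table of $M$, the images $\phi(a)$ of the letters, and the set $F$. This includes the case of the syntactic monoid.

\begin{theorem}\label{thm:complexity}
For classical splicing as well as for Pixton's variant, the problem whether a regular language $L$ is a splicing language is
\begin{enumerate}
\item \NL-complete if $L$ is given by a monoid, and in particular solvable in polynomial time;
\item \PSPACE-complete if $L$ is given by a DFA or by an NFA, even over a two-letter alphabet.
\end{enumerate}
\end{theorem}

We use three standard results. Nondeterministic space classes with at least logarithmic space are closed under complement \cite{Immerman,Szelepcsenyi}. Nondeterministic polynomial space equals \PSPACE\ \cite{Savitch}. Deciding whether given DFAs $D_1,\ldots,D_n$ accept a common word is \PSPACE-complete \cite{Kozen}; by encoding letters, this holds over the alphabet $\{0,1\}$. The theorem follows from the next three lemmas.

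\begin{lemma}
Both problems are in \NL\ if $L$ is given by a monoid, and in \PSPACE\ if $L$ is given by an NFA.
\end{lemma}

\begin{proof}
For an NFA with $n$ states, let $M$ be the monoid of all Boolean $n\times n$ matrices, let $\phi(a)$ be the transition matrix of $a$, and let $F$ consist of the matrices that connect an initial state to a final state. Then $\log_2m=n^2$. For either kind of input, we can store elements of $M$, multiply them, and check membership in $F$ in space $O(\log m)$ plus space logarithmic in the input size. We show that a violation of (P) or (C) can be found nondeterministically within this space. By Lemmas~\ref{lem:P} and~\ref{lem:C}, and the results just quoted, this suffices. We take $\ell=m^2$.

Let $H=\phi(\Sig^*)$. Membership in $H$ can be verified by guessing a word letter by letter, and by closure under complement non-membership can be verified too. By a \emph{test} we mean a fixed first-order formula which uses the product of $M$, the identity, and the set $F$, and whose quantifiers range over $H$. A test can be evaluated within our space bound: we loop through all values of its variables, and we guess and verify the answer to each question about membership in $H$.

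Identifying words with their images, the statement that $(s,t;v)$ respects $L$ is the test
\[
 \forall x,y,x',y'\colon\ (xsy'\in F\wedge x'ty\in F)\rightarrow xvy\in F .
\]
An inclusion such as $B(pb)\subseteq B(\lambda b)$ is a test as well. Hence so is membership in $\phi(P(\lambda,b))$ or $\phi(Q(\rho,b))$, also for the end $\bot$. In (C) only the images of $p$ and $q$ matter, so we may quantify over these two sets.

To find a violation of (C), the machine guesses the two ends, each as an element of $H$ or $\bot$. It then guesses $b_1,\ldots,b_k$ letter by letter. At the position given by $b_j=fg$ it stores the images of the six words
\[
 b_1\cdots b_{j-2},\qquad b_{j-1},\qquad f,\qquad g,\qquad b_{j+1},\qquad b_{j+2}\cdots b_k ,
\]
where factors with an index outside $\{1,\ldots,k\}$ are omitted. It also stores $\phi(b_1)$, $\phi(b_k)$, the number $\min\{\abs f,\ell\}$, and whether $j=1$ or $j=k$.

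The first three images are computed from the letters already read. The last three, call them $W_1,W_2,W_3$, are guessed and checked as follows. On reading a letter $a$, the machine replaces $W_1$ by some $W_1'$ with $W_1=\phi(a)W_1'$. It may finish $b_j$ only if $W_1=1$ and $\abs f\ge\ell$. On entering the next word it replaces $(W_1,W_2,W_3)$ by $(W_2,W_2',W_3')$ for some factorization $W_3=W_2'W_3'$. On entering the word which it guesses to be the last, it checks that $W_2=W_3=1$ and that $W_1$ equals the value guessed for $\phi(b_k)$ at the outset. By backward induction, all guesses in a completed run are correct.

At the start $W_1=\phi(b_1)$ and $W_1W_2W_3=\phi(b_1\cdots b_k)$, so the hypothesis of (C) is a test. The machine checks that it holds. At every position $b_j=fg$, except the first one of $b_1$ and the last one of $b_k$, it checks that no $p\in P(\lambda,b_1)$, $q\in Q(\rho,b_k)$, and $s,t$ satisfy \eqref{eq:cut}. This is again a test on the stored elements. The machine accepts if it completes some $b_k$ with $k\ge2$, and such a run exists exactly if (C) fails.

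For (P) the machine works in the same way, without ends and with the lengths prescribed in (P). It checks that $b_1\cdots b_{k+1}\in L$. At the beginning of each $b_i$ with $i\le k$ it knows the images of $b_1\cdots b_{i-1}$, $b_i$, $b_{i+1}$, and $b_{i+2}\cdots b_{k+1}$, and it checks that no suitable $s,t$ exist.
\end{proof}

The lower bounds combine the parity obstruction of \cite{Gatterdam89} with the use of an end marker as in \cite{Head98}.

\begin{lemma}
Both problems are \PSPACE-hard for DFAs over $\{a,b\}$.
\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_n$ be complete DFAs over $\{0,1\}$. Let $h$ be the injective morphism with $h(0)=ba$ and $h(1)=baa$, and write $\langle\xi\rangle=bba\,h(\xi)\,bbb$ for $\xi\in\{0,1\}^*$. Define
\[
 L=(aa)^*\ \cup\ (aa)^*\{\langle\xi\rangle\mid\xi\in\{0,1\}^*\}\ \cup\
 \bigcup_{i=1}^n(ba)^i(aa)^*\{\langle\xi\rangle\mid D_i\text{ rejects }\xi\}.
\]
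Every word of $L$ outside $(aa)^*$ contains exactly one occurrence of $bba$, at the beginning of $\langle\xi\rangle$, and exactly one occurrence of $bbb$, as a suffix. A DFA for $L$ can be built in polynomial time: it counts the initial factors $ba$, checks the parity of the following $a$'s, and then decodes $\xi$ while simulating $D_i$. We show that $L$ is a classical splicing language if the $D_i$ accept a common word, and that otherwise it is not even a Pixton splicing language.

Suppose all $D_i$ accept $\xi$, and let $z=\langle\xi\rangle$. Take the axioms $L\cap\Sig^{<2m+3}$, the rule $(\e,z;z,\e)$, and all rules
\[
 (\e,y'bbb;\e,ybbb)\qquad\text{with }\abs y=m,\ \abs{y'}<m,\ y\sim y' .
\]
The first rule respects $L$ because $A(z)=(aa)^*$ and $B(z)=\{\e\}$. The others respect $L$ because $bbb$ occurs only as a suffix. Let $xybbb\in L$ with $\abs y=m$ and $\abs x\ge m$, and choose short words $x'\sim x$ and $y'\sim y$. Then $xybbb$ is produced from the shorter word $xy'bbb\in L$ and the axiom $x'ybbb$. By induction, all words of $L$ that end with $bbb$ are generated. Finally, the first rule produces $a^{2j}$ from $a^{2j}z$ and $z$.

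Now suppose that every $\xi$ is rejected by some $D_i$. Let a Pixton rule $(s,t;v)$ respect $L$ and produce $a^{2j}=xvy$ from $xsy',x'ty\in L$. If $x\ne\e$, then $xsy'$ begins with $a$, so it is a prefix of a word in $(aa)^*\langle\xi\rangle$ for some $\xi$. Choose $i$ such that $D_i$ rejects $\xi$. Then $(ba)^ix\in A(s)$, and so $(ba)^ia^{2j}\in L$, which is false. If $y\ne\e$, then $x'ty$ ends with $a$ and thus lies in $(aa)^*$. Then $ax'tya\in L$ shows $ya\in B(t)$, and so $a^{2j+1}\in L$, which is false as well. Hence $a^{2j}=v$. In a system for $L$, every word of $(aa)^*$ would be an axiom or a bridge, so the system could not be finite.
\end{proof}

\begin{lemma}
Both problems are \NL-hard if $L$ is given by a monoid.
\end{lemma}

\begin{proof}
We reduce from non-reachability, which is \NL-complete. Let $(V,E)$ be a directed graph with distinct vertices $i_0$ and $i_1$. Let $M_0=(V\times V)\cup\{0,1\}$ be the monoid with zero $0$ and identity $1$ in which $(i,j)(j',k)$ equals $(i,k)$ if $j=j'$, and $0$ otherwise. Put $M=M_0\times\mathbb Z/2\mathbb Z$ and $\Sig=E\cup\{a\}$. Let $\phi(e)=(e,0)$ for $e\in E$, let $\phi(a)=(1,1)$, and let $F=\{((i_0,i_1),0)\}$. These data are computable in logarithmic space. The language $L$ consists of the paths from $i_0$ to $i_1$ with an even number of $a$'s inserted anywhere.

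If there is no such path, then $L=\emptyset$, which is generated by the empty system. Otherwise $L$ is infinite. Moreover, $w\in L$ implies $awa\in L$, so $x\in A(s)$ implies $ax\in A(s)$. Since $xvy$ and $axvy$ never both belong to $L$, no rule that respects $L$ applies to words of $L$. So $L$ is not a splicing language of either kind.
\end{proof}

\section*{Final Remarks}

For Pixton's variant, the lengths needed to generate a splicing language are now known up to constant factors. For classical splicing they lie between $\Omega(m)$ and $O(m\log m)$, and we leave this gap open. The logarithm enters only through Lemma~\ref{lem:inflate}: a version of that lemma for words of length $O(m)$ would make Theorem~\ref{thm:classical} linear. By Example~\ref{ex:log}, it cannot come from a sharper bound in Lemma~\ref{lem:two}.

Our proof of \NL-hardness uses a recognizing monoid which need not be syntactic. If the input is required to be the syntactic monoid, we have shown only membership in \NL.

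\end{document}
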